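\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\RP{\mathbb{RP}}
\def\g{\mathfrak g}\def\fl{\mathfrak l}\def\fn{\mathfrak n}
\def\fm{\mathfrak m}\def\fp{\mathfrak p}\def\ft{\mathfrak t}\def\fz{\mathfrak z}
\def\cC{\mathcal C}\def\cS{\mathcal S}\def\cE{\mathcal E}\def\cN{\mathcal N}
\def\cM{\mathcal M}\def\cY{\mathcal Y}\def\T{\mathcal T}
\def\Ad{\operatorname{Ad}}\def\ad{\operatorname{ad}}
\def\pr{\operatorname{pr}}\def\tr{\operatorname{tr}}\def\Gr{\mathrm{Gr}}

\begin{document}
\title{Completely integrable evolutions of twisted polygons\\ in Hermitian symmetric spaces}
\author{Claude}
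\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mar\'i Beffa and Wang found two Hamiltonian structures, now known to be compatible, and an integrable lattice on the invariants of twisted polygons in $\RP^n$. We extend this theory to every $|1|$-graded parabolic manifold $G/P$ with $G$ simple. These are the Grassmannians, conformal spheres, Lagrangian Grassmannians, spinor varieties and two exceptional spaces. We construct a normal discrete moving frame and a second Poisson bracket compatible with the reduced one, and we find the generic rank of every bracket in the pencil. We then obtain a hierarchy of local biHamiltonian evolutions of polygons and prove that it is completely integrable in the sense of Liouville, for every such geometry and every number of vertices.
\end{abstract}

\section{Introduction}
Since Hasimoto's work on vortex filaments \cite{Ha}, many integrable equations have been recognized as the equations that an invariant curve flow imposes on curvatures. The discrete moving frames of \cite{MMW} carry this point of view over to polygons. Using them, Mar\'i Beffa and Wang \cite{MW} reduced the twisted bracket of \cite{S} to the invariants of twisted $N$-gons in $\RP^n$, for $N$ coprime to $n+1$, and realized its Hamiltonian flows by motions of polygons. They also found a second bracket and a lattice with infinitely many symmetries. They conjectured that the two brackets are compatible, and suggested that the theory should extend to parabolic manifolds such as conformal spheres and Grassmannians.

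The projective case is now well understood. Calini and Mar\'i Beffa \cite{CM} proved compatibility, and Izosimov and Mar\'i Beffa \cite{IM} described the first bracket through scalar difference operators. Mar\'i Beffa \cite{M2} recovered the pencil by rescaling one coefficient of the operator and constructed commuting Hamiltonians. See also \cite{KI} for the biHamiltonian theory of triangular difference operators and \cite{AFIT} for the projective line.

Less is known in other geometries. The closest work is \cite{M1}, which extends the first bracket and the realization of its flows to parabolic manifolds, and finds decoupled Volterra lattices on a special submanifold of Lagrangian polygons. Lattices of Volterra type with vector, matrix or Jordan triple values appear in \cite{ASY,A}, and Hamiltonian structures for nonabelian lattices in \cite{CW}. We know of no construction of a pencil, or of a complete family of local integrals, for generic polygons in a general $|1|$-graded geometry.

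In this paper we give both. Let $X=G/P$ be an irreducible compact Hermitian symmetric space, or a real form of one. We prove that for every $N$ the invariants of twisted $N$-gons in $X$ carry a Hamiltonian pencil and a local biHamiltonian hierarchy which is Liouville integrable for every bracket of the pencil (Theorem \ref{main}). Its first flow is $(x_s)_t=x_s-x_{s-1}$, with the difference taken in an affine chart determined by nearby vertices. For $\RP^n$ we recover the two brackets and the lattice of \cite{MW}.

Section 2 contains background. In section 3 we find the normal frame, using a symmetry of the extended Dynkin diagram in place of the cyclic matrix of \cite{MW}. In section 4 we solve the structure equations explicitly. Section 5 defines the pencil and computes its rank, and section 6 constructs the hierarchy and proves that it is complete. The conformal sphere is our running example.

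Several ideas are borrowed. Rescaling provides the spectral parameter in \cite{OST} and the projective pencil in \cite{M2}. When $P$ is conjugate to its opposite, our spectral parameter is of the kind used for discrete isothermic surfaces in \cite{BDPP}, and our first flow belongs to the family studied in \cite{ASY,A}; we claim no novelty for that equation itself. The normal form is in the spirit of \cite{St,L,HL}, and the completeness criterion is that of \cite{B,GZ}.

\section{Background and definitions}
We work over $\CC$ and return to real forms at the end. \emph{Generic} means in a dense Zariski open set.

\subsection{Twisted polygons and discrete moving frames}
Let $G$ be a simple group of adjoint type and rank $r$, with maximal torus $T$, opposite Borel subgroups $B,B^-$ and Weyl group $W$. Let $\langle\,,\rangle$ be one half of the Killing form, summed over the factors when applied to $\g^N$. Let $\omega\in\ft$ be a fundamental coweight on which the highest root $\theta$ equals $1$. The eigenspaces of $\ad\omega$ give a gradation
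\[
\g=\g_{-1}\oplus\g_0\oplus\g_1,
\]
with projections $\pr_j$, and $z^\omega\in T$ acts on $\g_j$ as $z^j$. Let $G_0$ be the centralizer of $\omega$, and put $U^\pm=\exp\g_{\pm1}$, $P=G_0U^+$, $P^-=G_0U^-$. Our geometry is $X=G/P$, with origin $o$ and dimension $n=\dim\g_1$. We identify $T_oX$ with $\g_{-1}$.

\begin{definition}
A \emph{twisted $N$-gon} is a sequence $(x_s)_{s\in\ZZ}$ in $X$ together with a monodromy $g\in G$ such that $x_{s+N}=gx_s$. A (left) \emph{frame} is a sequence $\rho_s\in G$ with $\rho_so=x_s$ and $\rho_{s+N}=g\rho_s$. Its \emph{Maurer-Cartan matrix} is $K=(K_s)\in G^N$, where $K_s=\rho_s^{-1}\rho_{s+1}$.
\end{definition}
A change of frame acts by a gauge $K_s\mapsto h_sK_sh_{s+1}^{-1}$ with $h\in P^N$. Thus polygons modulo $G$ form the quotient $G^N/P^N$. The monodromy is conjugate to $M(K)=K_1\cdots K_N$.

\subsection{The reduced bracket}
For a function $F$ on an open subset of $G^N$ define $Z^F\in\g^N$ by
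\[
\langle Z^F_{s+1},\xi\rangle=\tfrac{d}{d\epsilon}\big|_{0}F(\dots,K_se^{\epsilon\xi},\dots),
\]
and put $(D_KZ)_s=\Ad(K_s)Z_{s+1}-Z_s$. Then $F$ is locally constant on $P^N$-orbits exactly when $D_KZ^F\in\g_1^N$. The next result is due to \cite{MW,M1}. To fix conventions we include a proof, along the quasi-Poisson lines of \cite{LS}.

\begin{proposition}\label{red}
The formula $\{F,H\}=\langle Z^F,D_KZ^H\rangle$ defines a Poisson bracket on $P^N$-invariant functions. The flow of $H$ is induced by the invariant evolution $(x_s)_t=\rho_s\cdot\pr_{-1}Z^H_s$.
\end{proposition}
\begin{proof}
Put $Y_s=\Ad(K_s)Z_{s+1}$. Since $\langle Y^F-Z^F,Y^H-Z^H\rangle=0$ and $\langle Y^F,Y^H\rangle=\langle Z^F,Z^H\rangle$, we have
\[
\{F,H\}=\tfrac12\langle Z^F,Y^H\rangle-\tfrac12\langle Y^F,Z^H\rangle .
\]
The right side is a gauge invariant bivector, so it preserves invariant functions. Now $Z$ and $Y$ are derivatives along left and right invariant vector fields. Writing $\phi(\xi,\eta,\zeta)=\langle\xi,[\eta,\zeta]\rangle$, the commutation relations of these fields give
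\[
\sum_{\rm cyc}\{F_1,\{F_2,F_3\}\}=\tfrac14\sum_{\rm cyc}\big(\phi(Y^1,Y^2,Z^3)-\phi(Z^1,Z^2,Y^3)\big).
\]
As $\phi(Y^1,Y^2,Y^3)=\phi(Z^1,Z^2,Z^3)$, this equals $\frac14\phi(Z^1-Y^1,Z^2-Y^2,Z^3-Y^3)$, which vanishes because $\g_1$ is abelian. Finally, $(\rho_s)_t=\rho_sZ_s^H$ fixes the monodromy and gives $K_tK^{-1}=D_KZ^H$, hence $F_t=\{F,H\}$.
\end{proof}

\subsection{Complete integrability}
On a Poisson manifold of dimension $D$ and generic corank $c$, a commuting family of functions is \emph{complete} if its differentials generically span a space of dimension $(D+c)/2$. Its flows are then \emph{Liouville integrable}; no compactness is implied. We will use the following consequence of the Jordan-Kronecker normal form.

\begin{proposition}[\cite{B,GZ}]\label{kron}
Let $A_0,A_\infty$ be skew forms on $\CC^D$ such that $A_\infty$ and all $A_0+zA_\infty$, $z\in\CC$, have the same corank $c$. Then the sum of the kernels of $A_0+zA_\infty$, over any infinite set of values of $z$, is isotropic for both forms and has dimension $(D+c)/2$.
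\end{proposition}

\section{Normal moving frames and their Maurer-Cartan matrices}
Let $w=w_Pw_0$, where $w_P$ and $w_0$ are the longest elements of the Weyl groups of $G_0$ and $G$, and let $\Lambda\in G$ represent $w$. The affine map $\gamma(y)=\omega+wy$ preserves the fundamental alcove and permutes the affine simple roots $\alpha_1,\dots,\alpha_r,1-\theta$ (\cite{Bou}, VI.2.3). It therefore has finite order $m$, and it fixes the interior point $y_*$ at which these functions are all equal. Put
\[
y_j=\gamma^j(0),\qquad \mu=\tfrac1m(y_0+\dots+y_{m-1}).
\]
The $y_j$ are vertices of the alcove, with $y_0=0$ and $y_1=\omega$. For each root $\alpha$ we have $|\alpha(\mu)|<1$ and
\begin{equation}\label{key}
(w\alpha)(y_{j+1})=(w\alpha)(\omega)+\alpha(y_j),\qquad \mu=\omega+w\mu .
\end{equation}
Split $\g=\fn^-\oplus\fl\oplus\fn^+$ according to the sign of $\ad\mu$, and let $L$ be the centralizer of $\mu$. Since the $y_j$ are dominant, $L$ centralizes all of them. Hence $L\subset G_0$ and $\fn^\pm=\fm^\pm\oplus\g_{\pm1}$, where $\fm^\pm=\fn^\pm\cap\g_0$.

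\begin{lemma}\label{roots}
(a) $\Ad\Lambda$ preserves $\fl$ and its positive roots, and maps $\fn^\pm$ onto $\fm^\pm\oplus\g_{\mp1}$.

(b) If $w\alpha,\dots,w^{m-1}\alpha$ all vanish on $\omega$, then $\alpha$ is a root of $\fl$.
\end{lemma}
\begin{proof}
If $\beta=w\alpha$, then $\alpha(\mu)=\beta(\mu)-\beta(\omega)$. This is zero for $\beta$ in $\fl$, positive for $\beta$ in $\fm^+\oplus\g_{-1}$ and negative for $\beta$ in $\fm^-\oplus\g_1$. In the first case also $\beta(y_*)=\alpha(y_*)$. This proves (a). Under the hypothesis of (b), (\ref{key}) gives $\alpha(y_j)=(w^i\alpha)(y_{j+i})$ for $0\le i<m$. Choosing $i$ with $m\mid j+i$ we get $\alpha(y_j)=0$ for every $j$.
\end{proof}

Let $\cC=U^+L\Lambda$. We call a frame \emph{normal} if $K\in\cC^N$, that is, if
\[
K_s=e^{u_s}k_s,\qquad u_s\in\g_1,\quad k_s\in L\Lambda .
\]
Such a $K$ defines a twisted shift $(\cS Z)_s=\Ad(k_s)Z_{s+1}$ on $\g^N$. The joint eigenspaces of the $\ad y_j$ are preserved by $L$ and permuted by $\Lambda$. So Lemma \ref{roots} gives
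\begin{equation}\label{nil}
(\pr_0\cS)^{m-1}=0\ \hbox{ on }(\fn^-)^N,\qquad(\cS^{-1}\pr_0)^{m-1}=0\ \hbox{ on }(\fn^+)^N .
\end{equation}

\begin{theorem}\label{frame}
The gauge action defines an open embedding $P^N\times_{L^N}\cC^N\to G^N$. Thus a generic twisted $N$-gon has a normal frame, unique up to $L^N$. The coset $\rho_sL$ depends only on the vertices $x_i$ with $|i-s|<m$.
\end{theorem}
\begin{proof}
Both varieties are smooth and irreducible of dimension $N\dim G$, so it is enough to prove injectivity. Assume $K'_s=h_sK_sh_{s+1}^{-1}$ with $K,K'\in\cC^N$ and $h\in P^N$. We must show that $h\in L^N$.

Let $P_j$ be the parabolic subgroup whose roots satisfy $\alpha(y_j)\ge0$. Then $P_1=P$ and $Q=\bigcap_jP_j=L\exp\fn^+$. An intersection of two parabolic subgroups is connected, so (\ref{key}) gives $P\cap\Lambda P_j\Lambda^{-1}\subset P_{j+1}$. Write $K_s=q_s\Lambda$ and $K'_s=q'_s\Lambda$, with $q_s,q'_s\in Q$. Then
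\[
(q'_s)^{-1}h_sq_s=\Lambda h_{s+1}\Lambda^{-1},
\]
so $h_{s+1}\in P_j$ implies $h_s\in P_{j+1}$. By induction $h\in Q^N$.

After gauging $K'$ by $L^N$ we may assume $h_s=e^{\eta_s}$ with $\eta_s\in\fn^+$. Then
\[
e^{-u'_s}e^{\eta_s}e^{u_s}\,k_s(k'_s)^{-1}=\exp(\Ad(k'_s)\eta_{s+1}).
\]
The left side is in $P$, so the nilpotent element $\Ad(k'_s)\eta_{s+1}$ lies in $\fp\cap(\fm^+\oplus\g_{-1})=\fm^+$. Projecting from $P$ to $G_0$ gives $k'_s=k_s$ and $\pr_0\eta=\cS\eta$. By (\ref{nil}), $\eta=0$.

The proof that $h_s\in L$ used only the $h_i$ with $|i-s|<m$. Applied to normal frames of two polygons sharing those vertices, it gives the last assertion.
\end{proof}

In particular $P^N\times\cC^N\to G^N$ is a submersion, and so is $M:G^N\to G$. We will use the following consequence several times:
\begin{itemize}
\item[$(*)$] Pulling back by $M:\cC^N\to G$ does not lower the codimension of a closed set invariant under conjugation by $P$, and it preserves independence of the differentials of class functions.
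\end{itemize}
For example, an infinitesimal gauge $\eta$ fixing $K$ is determined by $\eta_1\in\fp\cap\g^{M(K)}$, where the superscript denotes fixed vectors. This space is zero for generic monodromy, because a maximal torus acts faithfully, hence generically freely, on $X$. So the open set of $K\in\cC^N$ with finite stabilizer in $L^N$ is dense. Its quotient $\cM_N$, of dimension $Nn$, is our \emph{space of invariants}. We work on it locally: a function on $\cM_N$ is a local holomorphic function on this open set which is constant along $L^N$-orbits.

\begin{example}
Assume $w_0\omega=-\omega$. This covers quadrics (conformal spheres), Lagrangian Grassmannians, $\Gr(p,2p)$, spinor varieties of even rank and the Freudenthal variety. Then $m=2$, $L=G_0$ and $\fm^\pm=0$. For $\Gr(p,q)$ the element $w$ is the cyclic shift by $p$, and $L$ is block diagonal with $m$ blocks of size $\gcd(p,q)$. For spinor varieties of odd rank $m=4$, and for the Cayley plane $m=3$.
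\end{example}

\section{An explicit formula for the evolution of the invariants}
A tangent vector to $\cC^N$ has $\delta K\,K^{-1}\in(\g_1\oplus\fl)^N$. We therefore write the differential of a function $f$ as a pair $(a,b)\in\g_{-1}^N\times\fl^N$, with $a_s=\partial f/\partial u_s$. The tangent vectors to the $L^N$-orbit are
\begin{equation}\label{orbit}
D_K\eta=\cS\eta-\eta+[u,\cS\eta],\qquad\eta\in\fl^N .
\end{equation}
Write $\xi=\xi^-+\xi^\fl+\xi^+$ according to $\g_0=\fm^-\oplus\fl\oplus\fm^+$. By (\ref{orbit}), the covectors on $\cM_N$ are the pairs with
\begin{equation}\label{cov}
\cS b=b-[u,a]^\fl .
\end{equation}

We introduce a spectral parameter through the \emph{scaling}
\[
R_z:\cC^N\to\cC^N,\qquad e^{u_s}k_s\mapsto e^{u_s}z^\omega k_s,\qquad z\in\CC^* .
\]
It commutes with $L^N$, so it acts on $\cM_N$. It is right multiplication by the constant $\Lambda^{-1}z^\omega\Lambda$, so it leaves the pairs $(a,b)$ unchanged.

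Given a covector $(a,b)$ at $K$, define $Z^-\in(\fn^-)^N$ and $Z',Z''\in(\fn^+)^N$ by
\begin{equation}\label{Z}
(1-\pr_0\cS)Z^-=a+[u,a]^-,\quad(\cS-\pr_0)Z'=a,\quad(\cS-\pr_0)Z''=-[u,a]^+ .
\end{equation}
By Lemma \ref{roots} and (\ref{nil}), each equation has a unique solution, given by a finite geometric series.

\begin{theorem}\label{explicit}
There is a unique $Z\in\g^N$ with components $a$ in $\g_{-1}^N$ and $b$ in $\fl^N$ such that $D_{R_zK}Z\in\g_1^N$. It is $Z=Z^-+b+zZ'+Z''$, and $D_{R_zK}Z=v^0+zv^\infty$, where
\begin{align*}
v^0&=[u,\,b+\pr_0(Z^-+Z'')]-\pr_1Z''-\tfrac12[u,[u,a]],\\
v^\infty&=\pr_1(\cS Z^--Z')+[u,\pr_0Z'].
\end{align*}
\end{theorem}
\begin{proof}
Since $U^+$ acts trivially on $\g_1$, the equation $D_{R_zK}Z=v\in\g_1^N$ is equivalent to $\Ad(z^\omega)\cS Z-e^{-\ad u}Z=v$. Its three graded components are
\begin{align}
\pr_{-1}\cS Z&=za,\label{e1}\\
\pr_0\cS Z&=\pr_0e^{-\ad u}Z=\pr_0Z-[u,a],\label{e2}\\
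v&=z\pr_1\cS Z-\pr_1e^{-\ad u}Z.\label{e3}
\end{align}
Write $Z=Z^-+b+Z^+$ with $Z^\pm\in(\fn^\pm)^N$, and use Lemma \ref{roots}(a). The $\fl$-part of (\ref{e2}) is (\ref{cov}). Its $\fm^-$-part, together with $\pr_{-1}Z=a$, is the first equation in (\ref{Z}). Its $\fm^+$-part and (\ref{e1}) say that $(\cS-\pr_0)Z^+=za-[u,a]^+$, so $Z^+=zZ'+Z''$. Substituting in (\ref{e3}), where $\pr_1\cS Z=\pr_1\cS Z^-$, gives $v$.
\end{proof}

\begin{example}
On the conformal sphere, and whenever $m=2$, we get $Z^-=a$, $Z'=\cS^{-1}a$ and $Z''=0$. Hence
\[
v^0=[u,b]-\tfrac12[u,[u,a]],\qquad v^\infty=(\cS-\cS^{-1})a .
\]
\end{example}

\section{The Hamiltonian pencil on the space of invariants}
\subsection{The two brackets}
\begin{theorem}\label{pencil}
The formulas
\[
\{f,g\}_0=\langle\partial f/\partial u,\,v^0(dg)\rangle,\qquad
\{f,g\}_\infty=\langle\partial f/\partial u,\,v^\infty(dg)\rangle
\]
define compatible Poisson brackets on $\cM_N$. Their sum is the reduced bracket.
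\end{theorem}
\begin{proof}
By Theorem \ref{frame}, functions on $\cM_N$ extend uniquely to $P^N$-invariant functions. Proposition \ref{red} and Theorem \ref{explicit} then give
\[
\{f\circ R_z^{-1},g\circ R_z^{-1}\}\circ R_z=\{f,g\}_0+z\{f,g\}_\infty=:\{f,g\}_z .
\]
The left side is a Poisson bracket for every $z\ne0$. Skew-symmetry and the Jacobi identity are polynomial in $z$, so they hold coefficient by coefficient.
\end{proof}

\begin{example}\label{proj}
Consider projective space with $\gcd(N,n+1)=1$. Here $L=T$, and we can gauge every $k_s$ to the matrix with $\Lambda e_i=e_{i+1}$, $\Lambda e_{n+1}=(-1)^ne_1$. Write $u=-\sum_{i=1}^n\kappa^iE_{1,n+2-i}$, and set $\kappa^{n+1}=1$ and $\kappa^i=0$ for $i>n+1$. Summing the series in (\ref{Z}) shows that, up to a constant factor, the operator $v^\infty$ has $(i,j)$ entry
\[
\T^j\kappa^{i+j}-\kappa^{i+j}\T^{-i},
\]
where $\T$ is the shift. This is the second structure of \cite{MW}. So in this case Theorem \ref{pencil} is the compatibility theorem of \cite{CM}.
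\end{example}

\subsection{The rank of the pencil}
Let $r_N$ be the dimension of the fixed space $\ft'$ of $w^N$ in $\ft$. Two products will control the ends $z=\infty$ and $z=0$ of the pencil. The first is $\sigma(K)=k_1\cdots k_N\in L\Lambda^N$.

\begin{lemma}\label{sigma}
A generic $\sigma\in L\Lambda^N$ is regular semisimple in $G$, and $\dim\fl^\sigma=r_N$.
\end{lemma}
\begin{proof}
Let $T'=\exp\ft'$ and first take $\sigma=t\Lambda^N$ with $t\in T'$ generic. A power of $\sigma$ lies in $T$, so $\sigma$ is semisimple and $\fz=\g^\sigma$ is reductive. Since $t$ is generic, $\sigma$ fixes no nonzero vector of nonzero $T'$-weight. Thus $\ft'$ is central in $\fz$.

The element $\tau=\exp(2\pi iy_*)$ has finite order and $\g^\tau=\ft$. It commutes with $\Lambda$, because $wy_*=y_*-\omega$. So $\tau$ acts on $\fz$ with fixed space $\ft'$, and fixes no nonzero vector of $[\fz,\fz]$. A finite order automorphism of a nonzero semisimple Lie algebra always fixes a nonzero vector \cite{BM}. Hence $\fz$ is abelian and $\sigma$ is regular.

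By Lemma \ref{roots}(a), $\ft'$ contains the sum of the positive coroots of $L$, whose centralizer in $\fl$ is $\ft$. Therefore $\fl^\sigma=\ft'$ and $\fl=\ft'\oplus(1-\Ad\sigma)\fl$. The last equality shows that the $L$-conjugates of these elements fill a dense open subset of $L\Lambda^N$.
\end{proof}

For the second product put $c_s=k_se^{u_{s+1}}$, and denote by $[g]_0$ the middle factor of $g\in U^+G_0U^-$.

\begin{lemma}\label{gauss}
For generic $K\in\cC^N$ all $c_s$ lie in $U^+G_0U^-$, and $[c_1]_0\cdots[c_N]_0$ is regular semisimple in $G_0$.
\end{lemma}
\begin{proof}
The condition is open, so one example suffices. We first find $(q_s)\in Q^N$ for which $\Pi=[\Lambda q_1]_0\cdots[\Lambda q_N]_0$ is defined and regular semisimple.

The closure of $B\Lambda B$ contains the identity, so $\Lambda q\in BB^-$ for some $q\in B$. Write $[\Lambda q]_0=g^+g^-$, with $g^+\in B\cap G_0$ unipotent and $g^-\in B^-\cap G_0$. Since $w^{-1}$ keeps the positive roots of $G_0$ positive, $\Lambda^{-1}g^+\Lambda\in B$. Replacing $q$ by $(\Lambda^{-1}g^+\Lambda)^{-1}q$, we may assume $g^+=1$. For $(q_s)=(q,\dots,q,qt)$ with $t\in T$, the product $\Pi$ then lies in $B^-\cap G_0$ and has arbitrary $T$-component. A suitable $t$ makes it regular semisimple.

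Now write $q_s=e^{u_s}l_se^{\eta_s}$, with $u_s\in\g_1$, $l_s\in L$, $\eta_s\in\fm^+$, and replace $q_s$ by $(\Lambda^{-1}e^{\eta_{s-1}}\Lambda)q_se^{-\eta_s}\in Q$. This conjugates $\Pi$ in $G_0$ and replaces $\eta_s$ by $\Ad(l_s^{-1})\pr_0\Ad(\Lambda^{-1})\eta_{s-1}$. By Lemma \ref{roots}(b), after $m$ such steps $\eta=0$. Then $K_s=q_s\Lambda\in\cC$ and $\Lambda q_{s+1}=l_s^{-1}c_sl_{s+1}$, so $K$ is the required example.
\end{proof}

Let $\cE$ be the space of covectors $(0,\eta)$ with $\eta\in\fl^N$ and $\cS\eta=\eta$. It is isomorphic to $\fl^{\sigma(K)}$. By Rosenlicht's theorem, for generic $K$ it is spanned by the differentials of the functions $\varphi(\sigma(K))$, with $\varphi$ a rational function on $L\Lambda^N$ invariant under conjugation by $L$. Let $\cN_z$ be the space of covectors with $v^0+zv^\infty=0$, and $\cN_\infty$ the space of those with $v^\infty=0$.

\begin{theorem}\label{rank}
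At a generic $K$, all the brackets $\{\,,\}_z$, $z\in\CC\cup\{\infty\}$, have corank $r+r_N$. For $z\in\CC^*$ the kernel is $\cE\oplus\cN_z$.
\end{theorem}
\begin{proof}
A covector is in the kernel exactly when the corresponding vector $v\in\g_1^N$ is tangent to the $L^N$-orbit. By (\ref{orbit}) this means that $v=[u,\eta]$ with $(0,\eta)\in\cE$. So for every $z$, including $0$ and $\infty$,
\begin{equation}\label{bound}
\operatorname{corank}\{\,,\}_z\le r_N+\dim\cN_z .
\end{equation}

\emph{The case $z\in\CC^*$.} By Theorem \ref{explicit}, $\cN_z\cong\ker D_{R_zK}\cong\g^{M(R_zK)}$. The elements of $G$ whose centralizer has dimension greater than $r$ form a closed set of codimension three \cite{St}. By $(*)$, a generic orbit of the scaling avoids its preimage. Hence $\dim\cN_z=r$ for \emph{all} $z\in\CC^*$. On $\cE$ we have $v^0=[u,\eta]$ and $v^\infty=0$. So $\cE$ lies in the kernel, and $\cE\cap\cN_z$ is the Lie algebra of the stabilizer of $K$, which is zero. With (\ref{bound}) this settles the case. By semicontinuity of the rank, it remains to show that $\dim\cN_0\le r$ and $\dim\cN_\infty\le r$.

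\emph{The case $z=0$.} For $(a,b)\in\cN_0$ put $Z=Z^-+b+Z''$ and $\Xi=e^{-\ad u}Z$. Then $\Xi$ determines $(a,b)$, and $(\cS Z)_s=\Ad(c_s)\Xi_{s+1}$. Equations (\ref{e1})--(\ref{e3}) at $z=0$ say that
\[
\Xi_s\in\g_{-1}\oplus\g_0,\qquad\Ad(c_s)\Xi_{s+1}\in\pr_0\Xi_s+\g_1 .
\]
Factor $c_s=c_s^+[c_s]_0c_s^-$ with $c_s^\pm\in U^\pm$. The element $\Ad([c_s]_0c_s^-)\Xi_{s+1}$ lies both in $\g_{-1}\oplus\g_0$ and in $\pr_0\Xi_s+\g_1$, so it equals $\pr_0\Xi_s$. Thus $\pr_0\Xi_s$ determines $\Xi_{s+1}$, and $\pr_0\Xi_s=\Ad([c_s]_0)\pr_0\Xi_{s+1}$. Therefore $\cN_0$ embeds in the fixed space of $[c_1]_0\cdots[c_N]_0$ in $\g_0$. This has dimension $r$ by Lemma \ref{gauss}.

\emph{The case $z=\infty$.} For $(a,b)\in\cN_\infty$ put $\Xi=Z^-+b+Z'$, which again determines $(a,b)$. Adding (\ref{cov}), the first two equations in (\ref{Z}) and $v^\infty=0$, with appropriate signs, we get
\[
(\cS-1)\Xi+J\Xi=0,\qquad J\Xi=[u,a]^-+[u,a]^\fl+[u,\pr_0Z'].
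\]
Here $a$ and $\pr_0Z'$ are the $\g_{-1}$ and $\fm^+$ components of $\Xi$, so $J$ is a linear operator on $\g^N$. Grade $\g$ by the eigenvalue of $\ad\mu$ on $\fn^-\oplus\fl$, and by that eigenvalue minus one on $\fn^+$. The degree is thus the representative in $(-1,0]$ of the eigenvalue modulo $\ZZ$, and by (\ref{key}) it is preserved by $\cS$. The operator $J$ strictly raises it, since $u_s\in\fn^+$ and $J$ maps $\g_{-1}$ to $\fn^-\oplus\fl$ and $\fm^+$ to $\fn^+$. So $\cS-1+J$ is block triangular, and by Lemma \ref{sigma}
\[
\dim\cN_\infty\le\dim\ker(\cS-1)=\dim\g^{\sigma(K)}=r .\qedhere
\]
\end{proof}

\section{Hamiltonian evolutions of twisted polygons}
\subsection{A local biHamiltonian hierarchy}
On $V=\bigwedge^n\g$ the lowest eigenvalue of $\omega$ is $-n$, and its eigenspace is the line $\bigwedge^n\g_{-1}=\CC\psi^0$. Let $\ell$ be the linear form with $\ell(\psi^0)=1$ which vanishes on the other eigenspaces. The operator $\Omega(z)=z^nz^\omega$ on $V$ is polynomial in $z$, and $\Omega(0)=\psi^0\otimes\ell$. The function $\Delta(g)=\ell(g\psi^0)$ equals $\det(\Ad[g]_0|_{\g_{-1}})$ on $U^+G_0U^-$. So $\Delta(c_s)\neq0$ for generic $K$.

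Consider the equations $\Omega(z)c_s\psi_{s+1}=\nu_s\psi_s$, $\ell(\psi_s)=1$. They can be written as
\[
\nu_s=\ell(c_s\psi_{s+1}),\qquad\psi_s=\psi^0+\nu_s^{-1}\big(\Omega(z)-\Omega(0)\big)c_s\psi_{s+1}.
\]
By the implicit function theorem they have a unique periodic solution holomorphic near $z=0$ with $\psi_s(0)=\psi^0$. By induction, the coefficient of $z^j$ in $\nu_s$ is a rational function of $c_s,\dots,c_{s+j}$ which does not depend on $N$. We define local Hamiltonians by
\[
H(z)=\sum_{j\ge0}H_jz^j=\sum_{s=1}^N\ln\nu_s(z),\qquad\hbox{so that}\quad H_0=\sum_{s=1}^N\ln\Delta(c_s).
\]

\begin{proposition}\label{hier}
The $H_j$ are functions on $\cM_N$. For each $j\ge0$, the invariant evolution
\begin{equation}\label{ev}
(x_s)_t=\rho_s\cdot\frac{\partial}{\partial u_s}(H_0+\dots+H_j)
\end{equation}
is local: it involves a number of neighbours of $x_s$ bounded independently of $N$. It induces on $\cM_N$ the biHamiltonian flow
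\[
f_t=\{f,H_0+\dots+H_j\}=\{f,H_j\}_\infty=-\{f,H_{j+1}\}_0 .
\]
\end{proposition}
\begin{proof}
On $V$, the matrix $z^{Nn}M(R_zK)$ is conjugate to $\Omega(z)c_1\cdots\Omega(z)c_N$. At $z=0$ this product has rank one and trace $\prod\Delta(c_s)\ne0$. So for small $z\neq0$ the number $z^{-Nn}e^{H(z)}$ is a simple eigenvalue of $M(R_zK)$, and hence locally a class function of it. Class functions of the monodromy are invariant under all gauges in $G^N$. Therefore the $H_j$ are invariant and $dH(z)\in\cN_z$. Expanding $\{f,H(z)\}_z=0$ gives
\[
\{f,H_0\}_0=0,\qquad\{f,H_{j+1}\}_0+\{f,H_j\}_\infty=0 .
\]
The three expressions for $f_t$ follow. Proposition \ref{red} gives the realization (\ref{ev}), and Theorem \ref{frame} its locality.
\end{proof}

The first flow has a simple description. The point $\hat x_s=\rho_{s+1}\Lambda^{-1}P^-$ of $G/P^-$ does not depend on the normal frame. The points of $X$ opposite to it form an affine space $A_s$, with affine coordinate $\xi\mapsto\rho_se^{u_s}e^\xi o$, $\xi\in\g_{-1}$.

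\begin{proposition}
For $j=0$ the evolution (\ref{ev}) is $(x_s)_t=x_s-x_{s-1}$, with the difference taken in $A_s$.
\end{proposition}
\begin{proof}
Let $c_{s-1}\in Pe^a$ with $a\in\g_{-1}$. For $v\in\g_1$,
\[
\tfrac d{d\epsilon}\big|_0\ln\Delta(c_{s-1}e^{\epsilon v})=\tr(\ad[a,v]|_{\g_{-1}})=-\langle\omega,[a,v]\rangle=\langle a,v\rangle .
\]
So $\partial H_0/\partial u_s=a$. Since $U^+$ acts trivially on $T_oX$, the velocity of $x_s$ in the affine coordinate is $a$. The vertex $x_s$ has coordinate $0$, and $x_{s-1}=\rho_se^{u_s}c_{s-1}^{-1}o$ has coordinate $-a$.
\end{proof}

\begin{example}
On the conformal sphere, $A_s$ is obtained by sending $x_{s+1}$ to infinity. In Euclidean terms, with $d_s=x_{s+1}-x_s$, the flow is
\[
(x_s)_t=\frac{|d_{s-1}|^2d_s+|d_s|^2d_{s-1}}{|d_{s-1}+d_s|^2}.
\]
In projective space $\hat x_s$ is the hyperplane through $x_{s+1},\dots,x_{s+n}$. Up to constants $H_0$ is $\sum\ln\kappa^1_s$, so by Example \ref{proj} we obtain the lattice of \cite{MW}.

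In $\Gr(2,5)$, put $F^i_s=\rho_s\,\mathrm{span}(e_1,\dots,e_i)$. Since $K_s\in B\Lambda$, we have $F^4_s=x_s+x_{s+1}$, $F^1_s=x_s\cap F^4_{s+1}$ and $F^3_s=x_s+F^1_{s+1}$. Thus $A_s$ consists of the planes transverse to
\[
\hat x_s=F^3_{s+1}=x_{s+1}+\big(x_{s+2}\cap(x_{s+3}+x_{s+4})\big).
\]
\end{example}

\subsection{Complete integrability of the hierarchy}
The $H_j$ come from a single eigenvalue of the monodromy. The next lemma will let us recover all the others from it. Let $T^\circ\subset T$ be the set of elements with trivial stabilizer in $W$.

\begin{lemma}\label{conn}
For generic $K$ the following curve is connected:
\[
\Sigma_K=\{(z,t)\in\CC^*\times T^\circ:\ t\hbox{ is conjugate to }M(R_zK)\}.
\]
\end{lemma}
\begin{proof}
As $K$ varies, these curves form an unramified $W$-covering of a dense open set $\cY\subset\cC^N\times\CC^*$. The variety of pairs $(g,t)\in G\times T^\circ$ with $g$ conjugate to $t$ is $G/T\times T^\circ$, which is irreducible. So is its pull-back to $G^N$ by $M$. By Theorem \ref{frame}, the connectedness of $L$ and the substitution $K\mapsto R_zK$, the covering of $\cY$ is irreducible too.

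Over a dense open subset of $\cC^N$, the space $\cY$ is a topological fibre bundle whose fibres are punctured lines. The fundamental group of a fibre has normal image in that of the total space. Hence the monodromy group $\Gamma$ of $\Sigma_K$ is normal in $W$. Reflections in roots of equal length are conjugate, so it is enough to show that $\Gamma$ contains a reflection for each root length.

Fix a length, and let $\delta$ be the regular class function on $G$ with $\delta(t)=\prod(1-\alpha(t))$, the product being over all roots of that length. Away from an invariant subset of codimension two in $G$, $\delta$ vanishes to first order along $\{\delta=0\}$, and the monodromy around this hypersurface is a reflection in such a root. Indeed, there the question reduces to a regular unipotent element of $\mathrm{SL}(2)$, with $\delta=4-\tr^2$. By $(*)$ and generic smoothness, for generic $K$ every zero of $\delta(M(R_zK))$ in $\CC^*$ is simple and gives such a reflection. It remains to find one zero.

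Let $z=\zeta^m$. By (\ref{key}), the constant gauge $\zeta^{-m\mu}$ takes $e^{u_s}z^\omega k_s$ to $\exp(\Ad(\zeta^{-m\mu})u_s)k_s$, which tends to $k_s$ as $\zeta\to\infty$. So $\delta(M(R_zK))$ is a polynomial in $z^{-1}$ with constant term $\delta(\sigma(K))$. This term is nonzero by Lemma \ref{sigma}. If the polynomial were constant for generic $K$, then $\delta\circ M=\delta\circ\sigma$. The differential of this function would lie in $\cN_1\cap\cE=0$, contradicting $(*)$. So the polynomial has a zero in $\CC^*$.
\end{proof}

\begin{theorem}\label{main}
Let $X=G/P$ be any $|1|$-graded parabolic manifold with $G$ simple, and let $N\ge1$. Every bracket of the pencil on $\cM_N$ has generic rank $Nn-r-r_N$. The local Hamiltonians $H_j$ and the common Casimirs $\varphi(\sigma)$ commute for all these brackets, and exactly
\[
\tfrac12(Nn+r+r_N)
\]
of them are functionally independent. Consequently the evolutions (\ref{ev}) induce commuting biHamiltonian flows on $\cM_N$, and these flows are Liouville integrable.
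\end{theorem}
\begin{proof}
The rank is given by Theorem \ref{rank}. Fix a generic $K$, and let $\Theta$ be the sum of the kernels $\cE\oplus\cN_z$ over all $z$ in the image of $\Sigma_K$. By Theorem \ref{rank} and Proposition \ref{kron}, $\Theta$ is isotropic for the whole pencil and has dimension $\frac12(Nn+r+r_N)$. The differentials of the $\varphi(\sigma)$ span $\cE$. Let $\Theta_0$ be the span of the $dH_j$. Since $dH(z)\in\cN_z$ for small $z\ne0$, we have $\Theta_0\subset\Theta$. It remains to show that each $\cN_z$ in the sum lies in $\Theta_0$.

Given $(z,t)\in\Sigma_K$, the element $t$ varies holomorphically when $K$ is perturbed with $z$ fixed. So each character $\chi$ of $T$ defines a covector $\vartheta_\chi(z,t)=d\ln\chi(t)$ at $K$. It is holomorphic on $\Sigma_K$ and additive in $\chi$. By $(*)$, these covectors span the $r$-dimensional space $\cN_z$.

On some open subset of $\Sigma_K$ we have $z^{-Nn}e^{H(z)}=\chi(t)$ for a weight $\chi$ of $V$. This weight is nonzero, since the left side has a pole at $z=0$. On that subset $\vartheta_\chi=dH(z)\in\Theta_0$. By Lemma \ref{conn} and analytic continuation, $\vartheta_\chi\in\Theta_0$ on all of $\Sigma_K$. Replacing $t$ by its $W$-translates, we see that the same holds for every $W$-translate of $\chi$. These span $\ft^*$, because $G$ is simple. Hence $\cN_z\subset\Theta_0$ and $\Theta=\cE+\Theta_0$.
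\end{proof}

In particular the hierarchy contains $\frac12(Nn-r-r_N)$ independent flows on $\cM_N$. This number grows with $N$, so infinitely many of the evolutions (\ref{ev}) are linearly independent.

\begin{example}
For the conformal sphere of dimension $n\ge3$ and $N$ even, $r_N=r=\lfloor n/2\rfloor+1$, so there are $Nn/2-\lfloor n/2\rfloor-1$ independent flows. For $\Gr(p,q)$ we have $r_N=\gcd(pN,q)-1$, and their number is
\[
\tfrac12\big(Np(q-p)-q-\gcd(pN,q)\big)+1 .
\]
For projective space this is $\frac12\big((N-1)n+1-\gcd(N,n+1)\big)$, with no coprimality assumption.
\end{example}

We end with real forms, such as $\RP^n$ and the round sphere. Let an antiholomorphic involution of $G$ preserve $P$. It takes $(T,B)$ to a $P$-conjugate pair, and conjugation by a constant element of $P$ is a gauge. The scaling, the brackets and the $H_j$ are therefore independent of this pair and compatible with the involution. So the two brackets and the $H_j$ are real on real polygons, after replacing $H_0$ by its real part. Real polygons are Zariski dense. Hence Theorem \ref{main} holds on a dense open set of them, with the real and imaginary parts of the $\varphi(\sigma)$ as Casimirs.

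The hypothesis that the gradation has three terms is used both in the symmetry $\gamma$ and in the linearity in $z$ of Theorem \ref{explicit}. We make no claim about parabolic manifolds with longer gradations.

\end{document}
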